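\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Modular functions on the Markov tree]{Modular functions on the Markov tree and Kaneko's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the values of the modular $j$-function, defined by cycle integrals, at the most irrational numbers of Markov. We prove the conjectures made about these values by Kaneko in 2009: their real and imaginary parts interlace on the Markov tree, and only two of them are real. Moreover, the values lie in the Farey order on a strictly convex arc in the complex plane and are exactly its corners and endpoints. The same holds for every real polynomial in $j$ which is increasing on $[0,1728]$.
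\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Markov \cite{Markov} in 1880 that the real numbers with the worst rational approximations are quadratic irrationals, governed by the positive integer solutions of
$$
x^2+y^2+z^2=3xyz.
$$
Following Frobenius \cite{Frobenius} and Cohn \cite{Cohn}, they can be listed as follows (see also \cite{Aigner}). Let
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
$$
We identify a word $W$ in $A,B$ with the product of its letters and denote by $y_W$ its attracting fixed point. The continued fraction of $y_W$ is purely periodic, the period being obtained from $W$ by writing $1,1$ for $A$ and $2,2$ for $B$. The {\it Markov words} $W(\xi)$, $\xi\in[0,\frac12]\cap\mathbb Q$, are defined by
$$
W\left(\tfrac01\right)=A,\quad W\left(\tfrac12\right)=B,\quad
W\left(\tfrac{p_1+p_2}{q_1+q_2}\right)=W\left(\tfrac{p_1}{q_1}\right)W\left(\tfrac{p_2}{q_2}\right)
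$$
for Farey neighbours $\frac{p_1}{q_1}<\frac{p_2}{q_2}$. Then $m(\xi)=\frac13\tr W(\xi)$ are the Markov numbers, and $y(\xi)=y_{W(\xi)}$ represent the most irrational numbers. In particular, $y(0)=\varphi$ is the golden ratio and $y(\frac12)=1+\sqrt2$.

Fock \cite{Fock} proved that the function
$$
\psi\left(\frac pq\right)=\frac1q\arcosh\left(\frac32\, m\left(\frac pq\right)\right)
$$
is convex. Spalding and Veselov \cite{SV} showed that $\frac12\psi(\xi)$ is the Lyapunov exponent $\Lambda$ of the Markov tree along the path leading to $y(\xi)$, and deduced that $\Lambda$ is monotone on the most irrational numbers. They ended by asking about a relation between $\Lambda$ and the boundary values of modular functions.

A modular function $f$ has no limit at an irrational point, but at a real quadratic irrational it has a natural mean value. Let $M\in SL_2(\mathbb Z)$ have the eigenvalue $e^{\ell}>1$, the attracting fixed point $w$ and the repelling fixed point $w'$. Following Kaneko \cite{Kaneko} and Duke, Imamoglu and T\'oth \cite{DIT}, put
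\begin{equation}\label{val}
\val_f(w)=\frac1{2\ell}\int_{z_0}^{Mz_0}f(z)\left(\frac1{z-w'}-\frac1{z-w}\right)dz.
\end{equation}
This is the average of $f$ over the corresponding closed geodesic. It depends only on the $SL_2(\mathbb Z)$-class of $w$. If $f$ is a real polynomial in $j$, then replacing $w$ by $1/w$ changes it to the complex conjugate. We write
$$
V_f(\xi)=\val_f(y(\xi)).
$$

On the basis of numerical experiments Kaneko \cite{Kaneko} made the following conjectures about $V=V_j$.

\begin{itemize}
\item[(K1)] If $\xi$ is the mediant of Farey neighbours $\xi_1,\xi_2$, then $\re V(\xi)$ lies between $\re V(\xi_1)$ and $\re V(\xi_2)$.
\item[(K2)] The same is true for the imaginary parts, except for the initial pair $0,\frac12$.
\item[(K3)] The only real values are $V(0)=706.3248\ldots$ and $V(\frac12)=709.8928\ldots$. All other imaginary parts have the same sign and do not exceed $\im V(\frac13)=0.2670\ldots$.
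\end{itemize}

Bengoechea and Imamoglu \cite{BI1,BI2} proved that the values converge along the branches of the Markov tree, and obtained interlacing sufficiently far along a branch; see also Murakami \cite{Murakami}. Bengoechea, Herrero and Imamoglu \cite{BHI1} attached to $f$ a Lyapunov exponent $\Lambda_f$ and extended to it the results of \cite{SV}. This does not give (K1), since $\re V_f$ is the {\it ratio} of two such exponents. In \cite{BHI2} they proved that $\re V$ lies between its two initial values, which is one of the consequences of (K1). To the best of our knowledge the conjectures (K1)--(K3) themselves have remained open.

We call $f$ a {\it monotone modular function} if it is a non-constant real polynomial in $j$ which is increasing on $[0,1728]$. Equivalently, $f(e^{i\theta})$ increases for $\frac\pi3\le\theta\le\frac\pi2$.

\begin{Theorem}\label{T1}
Let $f$ be a monotone modular function. Then $\re V_f$ is strictly increasing on $[0,\frac12]\cap\mathbb Q$. The function $\im V_f$ vanishes at $0$ and $\frac12$, is strictly increasing on $[0,\frac13]\cap\mathbb Q$ and strictly decreasing on $[\frac13,\frac12]\cap\mathbb Q$.

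In particular, Kaneko's conjectures {\rm (K1)--(K3)} are true.
\end{Theorem}

The uniqueness conjecture of Frobenius asserts that $\xi\mapsto m(\xi)$ is injective. By Theorem \ref{T1} its analogue for the $j$-values holds: {\it different Markov triples have different values of $\re\val_j$}.

Our second result is a counterpart of Fock's theorem in the complex plane.

\begin{Theorem}\label{T2}
For a monotone modular function $f$ the map $V_f$ extends to a homeomorphism of $[0,\frac12]$ onto a strictly convex arc $\mathcal C_f\subset\mathbb C$. For $0<\xi<\frac12$ this arc has a corner at $V_f(\xi)$ if $\xi$ is rational, and a tangent if $\xi$ is irrational.
\end{Theorem}

Finally, Markov's numbers $y(\xi)$ are distinguished by an extremal property of their values. Let $\mathcal R_f$ be the closed convex region bounded by $\mathcal C_f$ and the real segment joining its ends.

\begin{Theorem}\label{T3}
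For a monotone modular function $f$ the closure of the set of values $\val_f(y_W)$, where $W$ runs over all words in $A,B$, is $\mathcal R_f$. Such a value lies on $\mathcal C_f$ if and only if $W$ is a cyclic shift of a power of a Markov word.
\end{Theorem}

The proofs are based on a formula for the failure of the cycle integral to be additive under multiplication of words. We show that for all pairs of words this defect is an integral of one explicit function of one variable, which we then estimate. No numerical information about $j$ is used, only its monotonicity on the arc.

The reduction of cycle integrals to the arc of the unit circle and the use of monotonicity there come from \cite{BI1,BHI1,BHI2}. The passage from the sign of a defect to convexity and to the extremality of balanced words is the crossing argument of Aubry--Mather theory \cite{Bangert}. Related arguments in ergodic optimisation are due to Bousch \cite{Bousch} and Jenkinson \cite{Jenkinson}.

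\section{Cycle integrals as sums along words}

We have $A=LR$ and $B=L^2R^2$, where
$$
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
Both $A$ and $B$ are symmetric, so the transposed matrix $W^T$ is the word $W$ read backwards. Put
$$
\tilde y_W=y_{W^T}=-1/y_W',\qquad \ell(W)=\arcosh\left(\tfrac12\tr W\right).
$$
For a smooth function $\Phi$ on $(0,\infty)$ and $W=X_1\cdots X_r$ with $X_k\in\{L,R\}$ define
$$
\Phi_W(u)=\sum_{k=1}^r\Phi(X_k\cdots X_ru),\qquad
S_\Phi(W)=\frac12\Big(\Phi_W(y_W)+\Phi_{W^T}(\tilde y_W)\Big).
$$
The sum $S_\Phi$ is invariant under cyclic shifts, and $S_\Phi(W^n)=nS_\Phi(W)$.

We will use the functions
$$
s=\frac{w^2}{(w^2+1)^2},\qquad h=\frac{w^2-1}{w^2+1},\qquad P_n=s^{n+1/2},\qquad G_n=hs^n
$$
of $w>0$. Note that $h^2=1-4s$, $P_n(1/w)=P_n(w)$ and $G_n(1/w)=-G_n(w)$. Put also
$$
\Phi_0=\sum_{n\ge0}\frac{P_n}{2n+1}=\frac12\ln\frac{w^2+w+1}{w^2-w+1}.
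$$

\begin{prop}\label{normal}
We have $S_{\Phi_0}=\ell$. For every monotone modular function $f$ there are constants $c\in\mathbb R$, $a,b>0$ and series
$$
P=P_1+\sum_{n\ge2}a_nP_n,\qquad G=G_1+\sum_{n\ge2}b_nG_n,\qquad 0<a_n,b_n<1.53,
$$
such that for all words $W$
\begin{equation}\label{ab}
\val_f(y_W)=c-a\,\alpha(W)+ib\,\beta(W),\qquad \alpha=S_P/\ell,\quad \beta=S_G/\ell.
\end{equation}
\end{prop}

\begin{proof}
Let $e$ be the arc of the unit circle from $z_0=e^{2\pi i/3}$ to $e^{\pi i/3}$. Since $Lz_0=Rz_0=e^{\pi i/3}$, the arcs $g_ke$, where $g_k=X_1\cdots X_k$ and $0\le k<r$, form a path from $z_0$ to $Wz_0$. Hence the integral in (\ref{val}) equals
$$
\sum_{k=0}^{r-1}\int_ef(z)\left(\frac1{z-w_k'}-\frac1{z-w_k}\right)dz,\qquad w_k=g_k^{-1}y_W.
$$
The substitution $z\to-1/z$ reverses $e$ and gives
$$
\int_e\frac{f(z)\,dz}{z-w_k'}=\int_ef(z)\left(\frac1z-\frac1{z-\tilde w_k}\right)dz,\qquad \tilde w_k=-1/w_k'.
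$$
The $w_k$ are the points occurring in $\Phi_W(y_W)$, and the $\tilde w_k$ are those occurring in $\Phi_{W^T}(\tilde y_W)$. Therefore $\val_f(y_W)=S_E(W)/\ell(W)$, where
$$
E(w)=\int_ef(z)\left(\frac1{2z}-\frac1{z-w}\right)dz
=\int_{\pi/3}^{\pi/2}f(e^{i\theta})\,\frac{2\sqrt s\,\sin\theta-ih}{1-s\tau}\,d\theta,\qquad \tau=4\cos^2\theta.
$$
Here we have combined the points $\theta$ and $\pi-\theta$, at which $f$ takes the same value. In terms of the probability measures $d\nu_1=2\sin\theta\,d\theta$ and $d\nu_2=\frac6\pi d\theta$ on $[\frac\pi3,\frac\pi2]$,
$$
E=\sum_{n\ge0}\left(P_n\int f\tau^n d\nu_1-\frac{\pi i}6\,G_n\int f\tau^nd\nu_2\right).
$$

For $f=1$ we have $\val_f=1$ and $\re E=\Phi_0$. So $S_{\Phi_0}=\ell$, and in this case $S_{\im E}=0$. Subtracting suitable multiples of these two identities in the general case, we get
$$
\val_f=\int f\,d\nu_1+\frac1\ell\sum_{n\ge1}\left(\Cov_{\nu_1}(f,\tau^n)\,S_{P_n}-\frac{\pi i}6\Cov_{\nu_2}(f,\tau^n)\,S_{G_n}\right).
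$$
All the covariances are negative, because $f$ is a decreasing function of $\tau\in[0,1]$.

It remains to bound their ratios. For either measure let $\mu_n$ be the mean of $\tau^n$. For $n\ge2$ the function
$$
H(\tau)=\tau^n-\mu_n-\frac{1-\mu_n}{1-\mu_1}(\tau-\mu_1)
$$
is convex, has mean zero and vanishes at $\tau=1$. So it is non-negative up to some point $\tau_0$ and non-positive after it. Thus $\int(f-f(\tau_0))H\ge0$, which gives
$$
\frac{\Cov(f,\tau^n)}{\Cov(f,\tau)}\le\frac{1-\mu_n}{1-\mu_1}<\frac1{1-\mu_1}.
$$
Since $\mu_1=\frac13$ for $\nu_1$ and $\mu_1=2-3\sqrt3/\pi$ for $\nu_2$, the right-hand side is less than $1.53$.
\end{proof}

From now on we fix $f$ and study the points
$$
v(W)=(\alpha(W),\beta(W))\in\mathbb R^2,
$$
which differ from the values $\val_f(y_W)$ by an invertible affine map. We write $\alpha_A,\alpha_B$ for $\alpha(A),\alpha(B)$.

\begin{Lemma}\label{ends}
We have $\beta(A)=\beta(B)=0$ and $\alpha_A-\alpha_B>0.016$.
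\end{Lemma}

\begin{proof}
The points $w_k$ are $\varphi^{\pm1}$ for $A$, and $(1+\sqrt2)^{\pm1},(\sqrt2)^{\pm1}$ for $B$. This proves the first claim. With $a_1=1$ it also gives $\alpha_A=\sum a_n\alpha_{A,n}$ and $\alpha_B=\sum a_n\alpha_{B,n}$, where
$$
\alpha_{A,n}=\frac{2\cdot5^{-n-1/2}}{\ell(A)},\qquad \alpha_{B,n}=\frac{2\left(8^{-n-1/2}+(9/2)^{-n-1/2}\right)}{\ell(B)},
$$
$\ell(A)=0.96242\ldots$ and $\ell(B)=1.76274\ldots$. To five decimal places,
\begin{equation}\label{alphas}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
\alpha_{A,n}&0.18587&0.03717&0.00743&0.00149\\
\alpha_{B,n}&0.16900&0.03268&0.00665&0.00140
\end{array}
\end{equation}
while $\sum_{n\ge5}\alpha_{B,n}<0.0004$. Hence $\alpha_A-\alpha_B>0.0168-1.53\cdot0.0004>0.016$.
\end{proof}

\section{The defect of a product}

The maps $A$ and $B$ are increasing contractions of the interval $J=[\varphi,1+\sqrt2]$, with derivatives less than $\frac16$, and $A(J)$ lies to the left of $B(J)$. So the order of the points $y_W$ is the lexicographic order of the infinite words $WWW\cdots$. For any two words $U,V$
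\begin{equation}\label{between}
y_U<y_V\quad\Longrightarrow\quad y_U<y_{UV}<y_{VU}<y_V.
\end{equation}
Indeed, both maps preserve $[y_U,y_V]$, and $y_{UV}=Uy_{VU}$.

We call the pair $U,V$ {\it crossing} if $(y_V-y_U)(\tilde y_V-\tilde y_U)>0$, and {\it disjoint} if this product is negative. These terms describe the position of the axes of $U$ and $V$. Define the {\it defect}
$$
D_\Phi(U,V)=S_\Phi(U)+S_\Phi(V)-S_\Phi(UV),
$$
and write $D=D_{\Phi_0}$ for the defect of $\ell$. If $y_U=y_V$, then $U$ and $V$ are powers of one word and all the defects vanish.

Suppose that $\Phi(1/w)=\epsilon\Phi(w)$ with $\epsilon=\pm1$. For $\zeta\in Z=[\varphi^{-2},\sqrt2-1]$ put $\eta=1-\zeta$ and
$$
u_0=2+\zeta,\quad u_{k+1}=1+\frac1{u_k},\qquad v_0=2+\eta,\quad v_{k+1}=2+\frac1{v_k}.
$$
Define the {\it defect density}
\begin{equation}\label{delta}
\delta_\Phi(\zeta)=\sum_{k=0}^2\Big(\Phi'(k+\zeta)+\epsilon\Phi'(k+\eta)\Big)-\epsilon T_1-T_2,
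\end{equation}
where
$$
T_1=\sum_{k\ge0}\frac{(-\epsilon)^k\,\Phi'(1+1/u_k)}{(u_0\cdots u_k)^2},\qquad
T_2=\sum_{k\ge0}\frac{(-\epsilon)^k\big(\Phi'(1+1/v_k)+\Phi'(2+1/v_k)\big)}{(v_0\cdots v_k)^2}.
$$

\begin{prop}\label{defect}
For every crossing (respectively, disjoint) pair $U,V$ there is a non-zero finite positive (respectively, negative) measure $\mu$ on $Z$, independent of $\Phi$, such that
$$
D_\Phi(U,V)=\int_Z\delta_\Phi\,d\mu .
$$
For a given $\Phi$ the defects are bounded uniformly in $U,V$. The density $\delta_0$ of $\Phi_0$ satisfies
\begin{equation}\label{delta0}
0.663<\delta_0(\zeta)=\frac1{\varphi^2+\zeta}+\frac1{2+\sqrt2-\zeta}<0.664.
\end{equation}
\end{prop}

\begin{proof}
Call a word $\pi$ in $A,B$ which is infinite to the left a {\it past}, and write ${}^\infty U=\cdots UUU$. We order the pasts lexicographically from right to left, so that ${}^\infty U<{}^\infty V$ exactly when $\tilde y_U<\tilde y_V$.

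We have $\Phi_{UV}(u)=\Phi_U(Vu)+\Phi_V(u)$. Therefore, for $u\in J$, the derivatives $\Phi_W'(u)$ converge to a limit $\Psi_\pi(u)$ as $W$ runs over the suffixes of $\pi$. The limit is bounded uniformly in $\pi$ and $u$, and
\begin{equation}\label{cocycle}
\Psi_{\pi W}(u)=\Phi_W'(u)+\Psi_\pi(Wu)\,W'(u).
\end{equation}
Apply this with $\pi={}^\infty U$, $W=U$, and integrate from $y_U$ to $y_{VU}$. Since $Uy_{VU}=y_{UV}$, we get
$$
\Phi_U(y_{VU})-\Phi_U(y_U)=\int_{y_{UV}}^{y_{VU}}\Psi_{{}^\infty U}(u)\,du.
$$
Now interchange $U$ and $V$, and use $\Phi_{UV}(y_{UV})=\Phi_U(y_{VU})+\Phi_V(y_{UV})$. This gives
\begin{equation}\label{box}
\Phi_U(y_U)+\Phi_V(y_V)-\Phi_{UV}(y_{UV})=\int_{y_{UV}}^{y_{VU}}\big(\Psi_{{}^\infty V}-\Psi_{{}^\infty U}\big)\,du.
\end{equation}
The defect $D_\Phi(U,V)$ is the mean of this expression and the same one for $U^T,V^T$. In particular, it is bounded.

The pasts form a Cantor set. Its gaps lie between ${}^\infty\!B\,AW$ and ${}^\infty\!A\,BW$, where $W$ is a finite, possibly empty, word. By (\ref{cocycle}) the jump of $\Psi_\pi(u)$ across such a gap is
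$$
W'(u)\,\Delta(Wu),\qquad \Delta=\Psi_{{}^\infty\!A\,B}-\Psi_{{}^\infty\!B\,A}.
$$
Also by (\ref{cocycle}), the oscillation of $\Psi_\pi(u)$ on each of the $2^n$ sets of pasts with given last $n$ letters is $O(6^{-n})$. Letting $n\to\infty$, we see that for $\pi<\pi'$ the difference $\Psi_{\pi'}(u)-\Psi_\pi(u)$ is the sum of the jumps across the gaps between $\pi$ and $\pi'$. Together with (\ref{between}) and (\ref{box}) this represents $D_\Phi(U,V)$ as the integral of $\Delta$ against a non-zero finite measure on $J$, which has the stated sign and does not depend on $\Phi$.

To compute $\Delta$ we use the variable $\zeta=u/(2u+1)$, which maps $J$ onto $Z$. Applying to $u$ the letters $L,R$ of the two pasts one by one, we meet first the common point $Ru$, and then the points
\begin{align*}
&\zeta,\ \ 1+\zeta,\ \ 2+\zeta,\ \ \frac1{u_1},\ \ u_2,\ \ \frac1{u_3},\ \ldots&&\text{for }{}^\infty\!A\,B,\\
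&\frac1\eta,\ \ \frac1{1+\eta},\ \ \frac1{2+\eta},\ \ 1+\frac1{v_0},\ \ v_1,\ \ \frac1{1+1/v_1},\ \ \frac1{v_2},\ \ldots&&\text{for }{}^\infty\!B\,A.
\end{align*}
Differentiating and using $\Phi(1/w)=\epsilon\Phi(w)$, we obtain $\Delta(u)=\delta_\Phi(\zeta)\,d\zeta/du$.

Finally, let $Q(u)=u^2+u+1$. For $X=L$ and $X=R$ one checks that
$$
\Phi_0(Xu)=\frac12\ln\frac{Q(Xu)}{Q(u)X'(u)}.
$$
Thus the sum $(\Phi_0)_W$ telescopes, and for $\Phi_0$ we get
$$
\Psi_\pi(u)=\frac1{u+1/\tilde y_\pi}-\frac{Q'(u)}{2Q(u)},
$$
where $\tilde y_\pi$ is the continued fraction given by $\pi$ read from right to left. For our two pasts $\tilde y_\pi=2+\varphi^{-2}$ and $\tilde y_\pi=1+1/\sqrt2$, which gives (\ref{delta0}).
\end{proof}

\section{Estimates of the defect density}

The following statement is the key to all three theorems.

\begin{prop}\label{rectangle}
There is a constant $\kappa>0$, depending on $f$, such that for all $\zeta\in Z$ the point $(\delta_P/\delta_0,\ \delta_G/\delta_0)$ lies in the rectangle
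$$
\mathcal K=[\alpha_A+0.01,\ \alpha_B+0.41]\times[-2.3\,\kappa,\ -\kappa].
$$
Consequently, for any words $U,V$
\begin{equation}\label{K}
\big(D_P(U,V),\,D_G(U,V)\big)=D(U,V)\,K\quad\text{for some } K\in\mathcal K.
\end{equation}
Here $D(U,V)>0$ for crossing pairs and $D(U,V)<0$ for disjoint pairs.
\end{prop}

\begin{proof}
The last two claims follow from the first one and Proposition \ref{defect}, since $\mathcal K$ is convex. We estimate (\ref{delta}) term by term, using
$$
wP_n'=-(2n+1)\,h\,s^{n+1/2},\qquad wG_n'=s^n\big((8n+4)s-2n\big).
$$

Put $\omega_k=(u_0\cdots u_k)^{-2}$ and $\omega_k'=(v_0\cdots v_k)^{-2}$. All the numbers $\zeta$, $1/u_0$ and $1/v_k$ lie in $[\varphi^{-2},0.42]$, and $1+1/u_k\in[1.585,1.708]$ for $k\ge1$. Hence $\omega_1\le\omega_0/2$, $\omega_{k+1}<0.4\,\omega_k$ for $k\ge1$, and $\omega_{k+1}'<0.177\,\omega_k'$ for $k\ge0$. This gives
\begin{equation}\label{weights}
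\begin{gathered}
0.171<\omega_0<0.177,\qquad \sum_{k\ge1}\omega_k<0.148,\\
0.145<\omega_0'<0.15,\qquad \sum_{k\ge0}\omega_k'<0.183.
\end{gathered}
\end{equation}

{\it The terms with $n\le3$.} The table below gives the ranges of the derivatives in units of $10^{-4}$, rounded outwards. In it $\zeta$ runs over $Z$, $\eta=1-\zeta$, $\rho$ runs over $[\varphi^{-2},0.42]$, and $u$ runs over $[1.585,1.708]$.

{\footnotesize
$$
\begin{array}{c|ccc|ccc}
w&P_1'&P_2'&P_3'&G_1'&G_2'&G_3'\\ \hline
\zeta&[2168,2264]&[401,472]&[62,83]&[-1940,-1508]&[-576,-565]&[-118,-103]\\
1+\rho&[-743,-727]&[-275,-273]&[-87,-85]&[1029,1154]&[149,189]&[15,27]\\
2+\rho&[-402,-386]&[-86,-80]&[-16,-13]&[-261,-252]&[-99,-96]&[-22,-20]\\
\eta&[1941,2078]&[647,659]&[175,182]&[917,1295]&[-121,0]&[-80,-51]\\
1+\eta&[-749,-741]&[-255,-247]&[-73,-69]&[494,569]&[0,19]&[-20,-15]\\
2+\eta&[-327,-316]&[-62,-58]&[-10,-9]&[-283,-280]&[-87,-83]&[-16,-15]\\
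u&[-749,-712]&[-255,-225]&[-73,-60]&[313,571]&[-42,20]&[-28,-15]
\end{array}
$$
}

To verify it, put $x=w^2$. The critical points of $P_n'$ are given by $(n+1)x^2-(2n+3)x+n=0$. Those of $G_1',G_2',G_3'$ are given by the zeros of
$$
3x^3-25x^2+19x-1,\qquad 5x^3-28x^2+24x-3,\qquad 21x^3-99x^2+89x-15.
$$
Only two of them fall into our intervals: the minimum of $P_2'$ at $w=\sqrt2$ and the minimum of $G_2'$ at $w=0.388\ldots$. So it is enough to evaluate the functions at these two points and at the ends of the intervals.

For $\Phi=P_n$, $n\le3$, we have $\epsilon=1$. By the table, $-T_1$ and $-T_2$ are alternating series with decreasing terms, so each lies between $0$ and its first term. For $\Phi=G_n$ we have $\epsilon=-1$, and all the weights in $T_1,T_2$ are positive. Using (\ref{weights}) we obtain the following ranges, again in units of $10^{-4}$:
$$
\begin{array}{c|ccc}
&\text{first six terms}&\text{terms }T_1,T_2&\text{total}\\ \hline
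\delta_{P_1}&[1888,2172]&[0,304]&[1888,2476]\\
\delta_{P_2}&[370,473]&[0,103]&[370,576]\\
\delta_{P_3}&[51,89]&[0,31]&[51,120]\\
-\delta_{G_1}&[1734,2756]&[-178,-10]&[1556,2746]\\
-\delta_{G_2}&[264,462]&[-30,-2]&[234,460]\\
-\delta_{G_3}&[-20,44]&[-7,3]&[-27,47]
\end{array}
$$

{\it The terms with $n\ge4$.} Write (\ref{delta}) as a combination of the values of $w\Phi'(w)$. By (\ref{weights}), the absolute values of the coefficients add up to less than $4$ for the terms $k+\zeta$ together with $T_1$. They add up to less than $3$ for the terms $k+\eta$ together with $T_2$. At all the points involved $s<0.226$.

The function $|wP_n'|$ is maximal at $s=\frac{2n+1}{8n+8}$, and $wG_n'$ is minimal at $s=\frac{n^2}{(n+1)(4n+2)}$. For $n\ge4$ this gives
$$
|wP_n'|\le\sqrt{\frac{2n+1}e}\;2^{-2n-1},\qquad wG_n'\ge-0.46\cdot4^{-n}.
$$
The sums of these bounds over $n\ge4$ are less than $0.005$ and greater than $-0.0024$ respectively. Moreover, for $s<0.226$ we have $wG_4'<0.0004$ and $wG_n'\le0$ for $n\ge5$. Therefore
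$$
\sum_{n\ge4}|\delta_{P_n}|<7\cdot0.005=0.035,\qquad
\sum_{n\ge4}|\delta_{G_n}|<4\cdot0.0024+3\cdot0.0004<0.011.
$$

{\it Summation.} We use (\ref{alphas}), (\ref{delta0}) and $\sum_{n\ge4}\alpha_{A,n}<0.0019$. The terms $n=2,3$ of $\delta_P-\alpha_A\delta_0$ are positive, so
$$
\delta_P-\alpha_A\delta_0>0.188-0.664\cdot0.186-1.53\,(0.035+0.664\cdot0.0019)>0.009>0.01\,\delta_0.
$$
In the other direction,
$$
\frac{\delta_P}{\delta_0}-\alpha_B<\frac{0.248}{0.663}-0.168+1.53\left(\frac{0.058+0.012+0.035}{0.663}-0.032\right)<0.41.
$$
Finally,
\begin{align*}
-\delta_G&>0.155+0.023\,b_2-1.53\,(0.003+0.011)>0.133+0.023\,b_2,\\
-\delta_G&<0.275+0.046\,b_2+1.53\,(0.005+0.011)<0.3+0.046\,b_2.
\end{align*}
So we can take $\kappa=(0.133+0.023\,b_2)/0.664$.
\end{proof}

{\bf Remark.} As a check, for the pair $A,B$ direct summation gives $D\approx0.02160$, $D_{P_1}\approx0.00736$ and $D_{G_1}\approx-0.00705$. The corresponding means of $\delta_{P_1}$ and $-\delta_{G_1}$ are approximately $0.226$ and $0.216$, in agreement with the second table.

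\section{Fock functions and the interlacing property}

For an affine function $F$ on the $(\alpha,\beta)$-plane put
$$
\widehat F(W)=\ell(W)\,F(v(W)).
$$
This is a linear combination of $\ell$, $S_P$ and $S_G$, so by (\ref{K})
\begin{equation}\label{FK}
\widehat F(UV)=\widehat F(U)+\widehat F(V)-D(U,V)\,F(K),\qquad K\in\mathcal K.
\end{equation}
We call $F$ {\it admissible} if it is positive on $\mathcal K$. Write $v(\xi)=v(W(\xi))=(\alpha(\xi),\beta(\xi))$ and define the {\it Fock function} of $F$ by
$$
\psi_F\left(\frac pq\right)=\frac1q\,\widehat F\left(W\left(\frac pq\right)\right)=\psi\left(\frac pq\right)F\left(v\left(\frac pq\right)\right).
$$
It has the same sign as $F(v(\xi))$. For $F=1$ the next statement is Fock's theorem.

\begin{prop}\label{convex}
If $F$ is admissible, then $\psi_F$ is strictly convex on $[0,\frac12]\cap\mathbb Q$.
\end{prop}

\begin{proof}
By (\ref{between}) and induction, both $y_{W(\xi)}$ and $\tilde y_{W(\xi)}$ increase with $\xi$.

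Consider the finite set of fractions appearing up to some level of the Farey tree. It is enough to prove strict convexity at any three consecutive points $\xi'<\xi<\xi''$ of this set. Let $W=W(\xi)=UV$ be the defining factorisation. Then $W(\xi')=UW^i$ and $W(\xi'')=W^jV$ for some $i,j\ge0$. Their cyclic shifts $U_1=W^iU$ and $V_1=VW^j$ satisfy
$$
U_1V_1=W^{i+j+1}.
$$
By (\ref{between}) we have $y_{U_1}<y_W<y_{V_1}$, and the same holds for $\tilde y$. So this pair is crossing, and (\ref{FK}) gives
$$
(i+j+1)\,q\,\psi_F(\xi)<q'\psi_F(\xi')+q''\psi_F(\xi''),
$$
where $q,q',q''$ are the denominators. Since $q'+q''=(i+j+1)q$ and $q'\xi'+q''\xi''=(i+j+1)q\xi$, this is the required inequality.
\end{proof}

We also need to control the slopes at the points $0,\frac13,\frac12$. Let $U,V$ be the Markov words of two Farey neighbours, taken in either order. The words $UV^n$ are cyclic shifts of Markov words, whose fractions tend to the fraction of $V$ from the side of $U$. The pairs $UV^n,V$ are crossing, so the defects $D(U,V^n)$ are positive and increase with $n$. Since $\tr UV^n$ is a linear combination of $e^{\pm n\ell(V)}$, their limit is
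$$
d(U,V)=\ell(U)-\ln\frac{\tr UV-e^{-\ell(V)}\tr U}{2\sinh\ell(V)}.
$$
The traces of $A,B,AB,A^2B,AB^2$ are $3,6,15,39,87$, which gives
\begin{equation}\label{ds}
\begin{aligned}
d(A,B)&<0.0222,&\qquad d(B,A)&<0.0253,\\
d(A,AB)&<0.00311,&\qquad d(B,AB)&<0.00055.
\end{aligned}
\end{equation}

\begin{Lemma}\label{side}
Let $U,V$ be as above, and let $F$ be an admissible function with
$$
F(v(V))=0,\qquad \widehat F(U)>d(U,V)\max_{\mathcal K}F.
$$
Then $F(v(\xi))>0$ for all rational $\xi$ lying strictly on the same side of the fraction of $V$ as the fraction of $U$.
\end{Lemma}

\begin{proof}
By (\ref{FK}) for the pair $U,V^n$ we have $\widehat F(UV^n)>0$ for all $n$. Thus the convex function $\psi_F$ vanishes at the fraction of $V$ and is positive on a sequence approaching it from the given side. So it is positive on the whole of that side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
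By (\ref{ab}) we have to show that $\alpha(\xi)$ is strictly decreasing, and that $\beta(\xi)$ has the properties claimed for $\im V_f$.

The function $F=\alpha-\alpha_B$ is admissible and vanishes at $v(B)$. By Lemma \ref{ends} and (\ref{ds}),
$$
\widehat F(A)>0.96\cdot0.016>0.0222\cdot0.41>d(A,B)\max_{\mathcal K}F.
$$
Hence $\alpha(\xi)>\alpha_B$ for $\xi<\frac12$ by Lemma \ref{side}. The function $\alpha-\alpha_A$ is also admissible. Its Fock function vanishes at $0$ and is negative at $\frac12$, so $\alpha(\xi)<\alpha_A$ for $\xi>0$. Now for $0<\xi_0<\frac12$ the function $\alpha-\alpha(\xi_0)$ is admissible. Its Fock function vanishes at $\xi_0$ and is negative at $\frac12$, so by convexity it is positive for $\xi<\xi_0$. Thus $\alpha(\xi)$ is strictly decreasing.

The function $-\beta$ is admissible and its Fock function vanishes at both ends. So $\beta(\xi)>0$ for $0<\xi<\frac12$. Put $\beta_*=\beta(\frac13)=\beta(AB)$. Since $D(A,B)=0.021595\ldots$ and $\ell(AB)=2.70357\ldots$, formula (\ref{K}) gives
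$$
\beta_*\ge\kappa\,\frac{D(A,B)}{\ell(AB)}>0.00798\,\kappa.
$$
The function $F=\beta_*-\beta$ is admissible and vanishes at $v(AB)$. We have
$$
\widehat F(A)-d(A,AB)\max_{\mathcal K}F>0.9624\,\beta_*-0.00311\,(\beta_*+2.3\,\kappa)>0,
$$
because $0.959\cdot0.00798>0.00311\cdot2.3$. The same inequality holds with $B$ in place of $A$, since $\ell(B)>\ell(A)$ and the bound (\ref{ds}) for $d(B,AB)$ is smaller. By Lemma \ref{side}, $\beta(\xi)<\beta_*$ for all $\xi\ne\frac13$.

Finally, let $\xi_0\ne0,\frac13,\frac12$. The function $\beta(\xi_0)-\beta$ is admissible, and its Fock function vanishes at $\xi_0$ and is negative at $\frac13$. So it is positive on the side of $\xi_0$ opposite to $\frac13$. This is the required monotonicity of $\beta$.

Any two Farey neighbours in $[0,\frac12]$ other than $0,\frac12$ lie both in $[0,\frac13]$ or both in $[\frac13,\frac12]$. Thus (K1)--(K3) follow.
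\end{proof}

We also obtain from Proposition \ref{convex} and (\ref{ab}) a convexity property of the complex Fock function $\psi V_f$.

\begin{Corollary}
For a monotone modular function $f$ the function $\psi\im V_f$ is strictly concave. So is $\psi\cdot(\re V_f-C)$ for every constant $C\ge\val_f(\varphi)$.
\end{Corollary}

\section{The convex arc of Markov values}

Put $\sigma=\kappa/0.42$. For a point $(\alpha_0,\beta_0)$ with $\alpha_B\le\alpha_0\le\alpha_A$ and $\beta_0\ge0$, consider the function
\begin{equation}\label{line}
F=\beta_0+\lambda(\alpha-\alpha_0)-\beta,
\end{equation}
which is positive below the line of slope $\lambda$ through this point. On $\mathcal K$ we have $0<\alpha-\alpha_0\le0.41$ and $-\beta\ge\kappa$. So {\it $F$ is admissible whenever $\lambda\ge-\sigma$}.

\begin{Lemma}\label{chords}
Every chord joining two of the points $v(\xi)$ has slope greater than $-\sigma$.
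\end{Lemma}

\begin{proof}
The function $F=\sigma(\alpha_A-\alpha)-\beta$ is admissible and vanishes at $v(A)$. We have
$$
\widehat F(B)>1.762\cdot0.016\,\sigma>0.067\,\kappa>0.0253\cdot2.3\,\kappa>d(B,A)\max_{\mathcal K}F.
$$
By Lemma \ref{side}, $F(v(\xi_0))>0$ for every $\xi_0>0$. The function $F-F(v(\xi_0))$ has the form (\ref{line}) with $\lambda=-\sigma$, so it is admissible. Its Fock function is negative at $0$ and vanishes at $\xi_0$. Hence it is negative at every $\xi<\xi_0$. Since $\alpha(\xi)>\alpha(\xi_0)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For any affine $F$ and large $C$ both functions $C\pm F$ are admissible, so both functions $C\psi\pm\psi_F$ are convex. It follows that $\psi_F$ extends to a locally Lipschitz function on $(0,\frac12)$, which is differentiable wherever $\psi$ is. These convex functions are also continuous at the ends, because $\widehat F(UV^n)=n\widehat F(V)+O(1)$. Since $\psi>0$, the map $v(\xi)$ extends continuously to $[0,\frac12]$. Its first coordinate is strictly decreasing, so the image is the graph of a continuous function $\beta(\alpha)$.

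Take rational $\xi_1<\xi_2$, and let $F$ be the function (\ref{line}) of the chord joining $v(\xi_1)$ and $v(\xi_2)$. By Lemma \ref{chords} it is admissible. Its Fock function vanishes at $\xi_1$ and $\xi_2$, so it is negative in between. Thus the intermediate points lie strictly above the chord, and $\beta(\alpha)$ is strictly concave.

We now use the fact that $\psi$ is differentiable at the irrational points and has corners at the rational ones. This follows from McShane and Rivin \cite{MR}; see \cite{SorVes}. Let $0<\xi_0<\frac12$.

If $\xi_0$ is irrational, then $v$ is differentiable at $\xi_0$. The Fock function of $\alpha-\alpha(\xi_0)$ is convex, vanishes at $\xi_0$ and is negative at $\frac12$. Hence $\alpha'(\xi_0)<0$, and the arc has a tangent.

If $\xi_0$ is rational, let $F$ be the function (\ref{line}) of a supporting line at $v(\xi_0)$. By Lemma \ref{chords} its slope is at least $-\sigma$. So $F$ is admissible, and so is $F-\varepsilon$ for small $\varepsilon>0$. Then $\psi_F-\varepsilon\psi$ is convex, and therefore $\psi_F$ has a corner at $\xi_0$. If the line were tangent to the arc, we would have $\psi_F(\xi)=o(|\xi-\xi_0|)$, since $v$ is locally Lipschitz. Thus the arc has a corner.
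\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We argue by induction on the length of $W$.

First we show that $\beta(W)\ge0$, with equality only for the powers of a letter. If $W$ contains both letters, then it has a cyclic shift $UV$, where $U$ is a power of $A$, and $V$ begins and ends with $B$. This pair is crossing, so $S_G(W)>S_G(U)+S_G(V)\ge0$ by (\ref{K}).

Next let $F$ be the function (\ref{line}) of a supporting line at an interior point of the arc. It is admissible and non-negative on the arc. We claim that $\widehat F(W)\ge0$, with strict inequality unless $W$ is a cyclic shift of a power of a Markov word.

We use two standard facts about balanced words (see \cite[Chapter 2]{Lothaire} and \cite{Aigner}). The periodic word $\cdots WWW\cdots$ is balanced if and only if $W$ is a cyclic shift of a power of a Markov word, and in that case the claim is clear. If it is not balanced, then it contains both $ANA$ and $BNB$ for some, possibly empty, word $N$. Cut the cyclic word $W$ just before these two occurrences of $N$. We obtain a cyclic shift $UV$ such that $UVUV\cdots$ begins with $NA$, $VUVU\cdots$ begins with $NB$, $V$ ends with $A$, and $U$ ends with $B$. Then $y_U<y_V$ by (\ref{between}), while $\tilde y_U>\tilde y_V$. So the pair is disjoint, and (\ref{FK}) gives
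$$
\widehat F(W)>\widehat F(U)+\widehat F(V)\ge0.
$$

The inequalities $\beta\ge0$ and $F\ge0$, for all such $F$, define the region corresponding to $\mathcal R_f$. So all the values lie in $\mathcal R_f$, and those of the unbalanced words do not lie on $\mathcal C_f$.

Finally, let $W_1,\dots,W_r$ be Markov words. Since the defects are bounded, for $\Phi=\Phi_0,P,G$ we have
$$
S_\Phi(W_1^{n_1}\cdots W_r^{n_r})=\sum_in_iS_\Phi(W_i)+O(1).
$$
Thus every convex combination of Markov values is a limit of values $\val_f(y_W)$. Such combinations are dense in $\mathcal R_f$.
\end{proof}

\section{Concluding remarks}

On the Markov--Hurwitz set $\mathbb X$ of \cite{SV}, whose elements are equivalent to the numbers $1/y(\xi)$, the Lyapunov exponent is increasing. Theorem \ref{T1} shows that $\re\val_j$ is strictly decreasing there. By Theorem \ref{T2} the closure of its set of values on $\mathbb X$ is the whole segment $[706.3248\ldots,\,709.8928\ldots]$. Thus the Lyapunov exponent and the real part of the $j$-value determine each other on the most irrational numbers.

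Our results do not bear on the uniqueness conjecture itself. The Markov number is determined by $\ell=q\psi$, and because of the factor $q$ it is not monotone in the Farey parametrisation.

Kaneko \cite{Kaneko} also conjectured that $|\im\val_j(w)|<1$ for {\it all} real quadratic irrationals $w$. We have not proved this. Theorem \ref{T3} gives the sharp bound $0.2670\ldots$ for the periods made of the blocks $1,1$ and $2,2$. The defect formula (\ref{box}) is not restricted to these blocks, but our estimates of its sign are.

It would be interesting to describe the closure of the set of all real quadratic values of $j$. A natural first step is to study the generalised Markov--Hurwitz sets $\mathbb X_a$ of \cite{SV}, where Proposition \ref{defect} has a direct analogue.

\end{document}
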